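# A Tight Conditional Quantum Lower Bound for the Longest Common Increasing Subsequence Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known algorithms for the Longest Common Increasing Subsequence (LCIS) beat quadratic time only by logarithmic factors. SETH rules out a polynomial improvement, but it does not apply to quantum algorithms. We show that, under a hypothesis from the quantum SETH framework of Buhrman, Patro and Speelman, LCIS requires $n^{2-o(1)}$ quantum time. The same holds for its weakly increasing variant and for alignment with affine gaps, while the Longest Common Subsequence of $d\ge3$ strings requires $n^{d-o(1)}$ time. All these exponents match classical dynamic programming. We also prove, unconditionally, that connectivity in the directed $d$-dimensional grid needs $n^{d-o(1)}$ quantum queries for every $d\ge3$. The previous bound was $n^{(d+1)/2-o(1)}$.

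## 1 Introduction

Many measures of similarity between sequences are computed by filling in a table, and the central question about each of them is whether most of the table can be avoided. We study this question for the following problem.

> **Problem:** Longest Common Increasing Subsequence (LCIS)
>
> **Input:** sequences $A$ and $B$ of at most $n$ integers each
>
> **Output:** the maximum length of a strictly increasing sequence that is a subsequence of both

Allowing equal consecutive elements gives the weakly increasing variant, LCWIS. LCIS can be solved in $O(n^2)$ time [22]. Duraj [12] gave the first subquadratic algorithm, and Agrawal and Gawrychowski [2] achieved $O(n^2\log\log n/\sqrt{\log n})$ for both variants. Under SETH, neither admits a classical $O(n^{2-\delta})$ time algorithm [13, 19].

This leaves room for quantum algorithms. The classical reductions start from satisfiability, which Grover search accelerates quadratically, so they suggest only a linear quantum bound. Buhrman, Patro and Speelman [7] addressed this with the QSETH framework, which considers properties of a truth table other than containing a 1. They obtained a conditional $\Omega(n^{1.5})$ bound for edit distance and the Longest Common Subsequence (LCS). Ambainis et al. [3] proposed connectivity in a directed grid as a black-box model of such dynamic programs, and proved that it needs $\Omega(n^{(d+1)/2-\delta})$ queries in dimension $d$. Both bounds are polynomially smaller than the table.

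We work in the same framework. Let $Q$ denote bounded-error quantum query complexity. For a Boolean function $f$ with $2^b$ inputs, let $f^{\circ h}$ be the complete tree of depth $h$ made of copies of $f$. Its input can be described as the truth table of a formula $\varphi$ on $bh$ variables. The size $|\varphi|$ is always taken to be at least $bh$.

**Hypothesis (QSETH for recursive properties).** Let $f$ depend on at least two inputs, and let $\delta>0$. No bounded-error quantum algorithm, given $\varphi$, evaluates $f^{\circ h}$ on the truth table of $\varphi$ in time $Q(f^{\circ h})^{1-\delta}|\varphi|^{O(1)}$.

For $f=\mathrm{OR}$ this says that Grover search is essentially optimal for formula satisfiability. For $f=\mathrm{XOR}$ it says that the parity of the number of solutions essentially needs exhaustive search. In the language of [7], it follows from QSETH for formulas together with the assumption that the properties $f^{\circ h}$ are compression oblivious (see also [10]). It is a stronger assumption than its OR case alone. We use it only for the functions constructed in Lemma 3.1.

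**Our contribution.** In *alignment with affine gaps* [15] we choose a non-crossing matching between equal letters of two strings. Each maximal run of $\ell$ unmatched letters, called a gap, costs $\ell+1$, and we minimise the total cost. Allowing substitutions of cost at least 4 does not change the optimum.

**Theorem 1.1.** *Under the Hypothesis, for every $\delta>0$ there is no bounded-error quantum algorithm for:*

1. *LCIS or LCWIS in $O(n^{2-\delta})$ time;*
2. *LCS of $d$ strings in $O(n^{d-\delta})$ time, for any fixed $d\ge3$;*
3. *alignment of two strings with affine gaps in $O(n^{2-\delta})$ time.*

The strings are over integer alphabets. All reductions are classical and deterministic, so the theorem holds with or without quantum random access memory, provided the Hypothesis is read in the same model.

In *directed grid connectivity* we query the edges of a subgraph of the grid $\{0,\dots,n\}^d$, in which every edge increases one coordinate by 1. We must decide whether $(n,\dots,n)$ is reachable from the origin. The next theorem needs no hypothesis.

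**Theorem 1.2.** *For every $d\ge3$ and $\delta>0$, directed grid connectivity requires $\Omega(n^{d-\delta})$ quantum queries.*

**Overview of the paper.** We combine two constructions. The first, in Section 3, is a layered graph with few layers in which finding a path requires nearly as many queries as there are vertices. Nearly linear bounds are known for shallow formulas [8, 21], but those formulas read each variable many times, whereas we can afford only one vertex per variable. With two layers this is the graph collision problem, for which [11] proves a bound of $\Omega(\sqrt{n\log n})$.

This construction borrows several ideas. We amplify approximate degree in rounds, as Bun and Thaler [8] do, and use its dual view through secret sharing [6]. We obtain induced matchings from linear functionals, in the spirit of [14]. Such matchings were used to hide paths from streaming algorithms in [4, 9]. The analysis uses the small-overlap argument of Nisan and Wigderson [18] and symmetrisation as in [17].

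The second construction, in Section 4, simulates such a graph by two sequences whose length grows roughly as the square root of the number of vertices. Section 5 iterates it to prove the bound for LCIS and LCWIS. Section 6 draws the same recursion in a grid, and Sections 7 and 8 turn the drawing into strings.

## 2 Preliminaries

We write $[r]=\{1,\dots,r\}$. A polynomial *approximates* a Boolean function with error $\alpha$ if they differ by at most $\alpha$ on every Boolean input. We use three known facts.

- **(F1)** Every $f$ is approximated with error $1/3$ by a polynomial of degree at most $2Q(f)$ [5].
- **(F2)** There is an absolute constant $c>0$ with $Q(f^{\circ h})\ge c\,(c\,Q(f))^h$. This holds because the general adversary bound is supermultiplicative under composition [16] and equals $\Theta(Q)$ [20].
- **(F3)** A univariate polynomial $q$ of degree $r$ satisfies $\max_{[0,1]}|q'|\le 2r^2\max_{[0,1]}|q|$ (Markov's inequality).

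A *network* of width $W$ has $k$ layers of $W$ vertices each, and fixed edges directed from each layer to the next. Every vertex has its own input bit, which says whether it is *on*. The network computes 1 if some path through all $k$ layers has all its vertices on.

Formulas are built from literals by binary AND and OR gates. We need a standard kind of gadget for them (compare [1, 13]).

**Lemma 2.1.** *Fix $d\ge2$, and let $\psi(a_1,\dots,a_d)$ be a formula whose variables are split into $d$ parts. There are a number $\tau$ and sequences $X_1(a_1),\dots,X_d(a_d)$, computable in polynomial time, whose LCS has length at most $\tau$, with equality exactly when $\psi$ is true. Their alphabet has size $O(|\psi|^2)$, no sequence repeats a letter, and $X_1$ is increasing.*

*Proof.* For a literal in part $c$, set $\tau=1$. All sequences consist of the letter 1, except that $X_c$ is empty if the literal is false.

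At a gate, shift the alphabet of the second child above that of the first. For AND, concatenate the children and add their thresholds. For OR, first equalise the thresholds by appending fresh increasing letters to all sequences of one child. Then put the first child before the second in $X_1$, and after it in all other sequences. A common subsequence can now use only one child. Thresholds never exceed $|\psi|$, which gives the size bound. ∎

For $d=2$, the LCS, LCIS and LCWIS of these gadgets coincide.

## 3 First Construction

In this section we prove the following.

**Lemma 3.1.** *Fix $d\ge2$ and $\varepsilon>0$. There are arbitrarily large powers of two $p$ for which some network of width $p^d$ with $k\le p^\varepsilon$ layers, $k$ a power of two, computes a function $f$ with $Q(f^{\circ h})=\Omega(p^{(d-\varepsilon)h})$.*

Let $m$ be a sufficiently large multiple of 4, and put
$$T=2^{m/4},\qquad M=2^{(6m+1)m^2-1},\qquad S=64m^6(m^2+1).$$
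For a signed measure $\nu$ on a Boolean cube, let $\|\nu\|$ be the maximum of $|\int P\,d\nu|$ over polynomials $P$ of degree less than $T$ with $|P|\le1$ on the cube. This is a seminorm, and it equals 1 on probability distributions. Integrating over one factor at a time shows that
$$\|\nu_1\otimes\nu_2\|\le\|\nu_1\|\,\|\nu_2\|.\tag{1}$$

### 3.1 Banks

A *bank* is a three-layer network whose first and last layers are partitioned into sets $\mathrm{In}_1,\dots,\mathrm{In}_M$ and $\mathrm{Out}_1,\dots,\mathrm{Out}_M$. A setting of its vertices *implements* $c\in\{0,1\}^M$ if a path of on vertices leads from $\mathrm{In}_i$ to $\mathrm{Out}_j$ exactly when $i=j$ and $c_i=1$. A bank can therefore replace $M$ vertices of one layer. The next lemma spends only $m^{O(1)}$ vertices per bit, yet reading a bit takes degree exponential in $m$.

**Lemma 3.2.** *There are a bank of width $SM$ and distributions $\mu_c$ on its settings, for $c\in\{0,1\}^M$, such that:*

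1. *a setting drawn from $\mu_c$ implements $c$ with probability at least $1-2^{-m^5}$;*
2. *$\|\mu_c-\mu_{c'}\|\le1/4$ whenever $c$ and $c'$ differ in one coordinate.*

*Proof.* Put $w=m^2$, $U=2^{6m}$ and $Z=m^64^m$. The setting will depend on a uniformly random $z\in\{0,1\}^U$. A *word* $a$ is a sequence of $w$ literals over the bits of $z$, and $|a|_z$ is the number of its true literals. A *channel* is a pair $\{a,\bar a\}$, where $\bar a$ negates every literal of $a$. There are $(2U)^w/2=M$ channels.

**Links.** From each word $a$ we draw $Z$ independent *links*. A link chooses a uniform set of $m$ positions and replaces their literals with independent uniform *fresh* literals, obtaining a word $a'$. It also chooses a uniform colour $\gamma\in[32m^6]$, and ends at $(a',\gamma)$. The link is *tight* if $|a'|_z=|a|_z+m$. This means that all replaced literals are false and all fresh ones are true.

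For a fixed set of positions, the transitions $a\to a'$ and $a'\to a$ are equally likely. So we can compute expected numbers of links entering $a'$ by drawing $Z$ links from $a'$ and exchanging the roles of replaced and fresh literals. We call this *reversal*.

Scan the $2Z$ links of each channel in a fixed order. Discard a link if one of its fresh literals uses a bit already seen in the channel's words, in an earlier link of the channel, or earlier in the same link. Let $I_i$ be the set of bits used by fresh literals of the retained links of channel $i$. These links partition $I_i$ into sets of size $m$, and the words of channel $i$ use no bit of $I_i$.

A word *owns* $(a',\gamma)$ if it is the only word with a retained tight link ending there. We claim that the links can be chosen so that:

- **(a)** For every channel $i$ and word $a'$, fewer than $m^3$ links from other channels to $a'$ replace a literal whose bit is in $I_i$.
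- **(b)** For all but a $2^{-m^5}$ fraction of $z$, every channel contains a word that owns something.

For (a), fix the links of channel $i$. By reversal, the expected number of offending links is at most
$$Zm|I_i|/U\le 2Z^2m^2/U\le2^{-m}.$$
Links are independent, so there are $m^3$ or more with probability at most $(2^{-m})^{m^3}$. Since $M=2^{O(m^3)}$, a union bound gives (a) with probability $1-o(1)$.

Given the earlier links, each link is discarded with probability at most $m(w+2Zm)/U\le 2^{-m}/(2Z)$. The same calculation shows that, with probability $1-o(1)$, every channel discards fewer than $m^3$ links.

For (b), fix $z$ and count all links, including discarded ones. If $|a|_z\le w/2$, a link from $a$ is tight with probability at least
$$\left(\frac{w/2-m}{w}\right)^m2^{-m}=4^{-m}(1-2/m)^m\ge4^{-m}/10.$$
If $|a'|_z\le w/2+m$, then by reversal the expected number of tight links entering $a'$ is at most
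$$Z\left(\frac{w/2+m}{w}\right)^m2^{-m}\le8m^6.$$
By Chernoff and union bounds, with probability $1-2^{-\Omega(m^6)}$ every such $a$ has at least $m^6/20$ tight outgoing links, and every such $a'$ has at most $16m^6$ tight incoming links.

These events do not involve colours, and we condition on them. Take $a$ with $|a|_z\le w/2$ and fix the colours of links from all other words. Each tight link of $a$ independently has probability at least $1/2$ of ending at a pair $(a',\gamma)$ reached by no tight link of another word. So, with probability $1-2^{-\Omega(m^6)}$, every such $a$ has at least $m^6/80$ links of this kind.

Averaging over $z$, with probability $1-o(1)$ over the links this conclusion holds for all but a $2^{-m^5}$ fraction of $z$. Every channel has a word with $|a|_z\le w/2$, and it loses fewer than $m^3$ links. This proves (b). We fix links satisfying (a) and (b) and keep only the retained ones.

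**The bank.** The three layers consist of vertices $\mathrm{in}(a,\theta)$, $\mathrm{mid}(a',\gamma,\theta)$ and $\mathrm{out}(a,\theta)$, for $0\le\theta\le w$. The outer layers are partitioned by the channel of $a$, and padded with isolated vertices that stay off. A link from $a$ to $(a',\gamma)$ gives the edges
$$\mathrm{in}(a,\theta)\to\mathrm{mid}(a',\gamma,\theta+m)\to\mathrm{out}(a,\theta)\qquad(0\le\theta\le w-m).$$
Define a setting $\omega(c,z)$ as follows:

- $\mathrm{in}(a,\theta)$ and $\mathrm{out}(a,\theta)$ are on when $\theta=|a|_z$.
- $\mathrm{mid}(a',\gamma,\theta)$ is on when $\theta=|a'|_z$ and $(a',\gamma)$ is owned by a word of a channel $i$ with $c_i=1$.

Let $\mu_c$ be the distribution of $\omega(c,z)$. Both edges of a path of on vertices come from tight links, so both ends of the path belong to the owner of its middle vertex. Together with (b), this gives property 1.

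**Hiding.** Let $c$ and $c'$ differ only at $i$, and fix all bits of $z$ outside $I_i$. In either setting, the state of a vertex depends on at most $w+m\cdot m^3\le2m^4$ of the remaining bits. Indeed, it depends only on the vertex's own word and, for a middle vertex, on the literals replaced by links entering that word. Links of channel $i$ replace no literal from $I_i$, and (a) bounds the others.

We sample the bits of $I_i$ in two steps. For each link $\ell$ of channel $i$, first choose a uniform *default* assignment to its $m$ bits among those that make some fresh literal false. Then choose $X_\ell\in\{0,1\}$, equal to 1 with probability $2^{-m}$. If $X_\ell=1$ we make all fresh literals true, and otherwise we use the default. The resulting bits are uniform.

Fix the defaults and a polynomial $P$ of degree less than $T$ with $|P|\le1$. Then
$$g(X)=P(\omega(c,z))-P(\omega(c',z))$$
has degree at most $2m^4T$ in $X$, and $|g|\le2$ on the cube. Moreover $g(0)=0$, because at $X=0$ channel $i$ has no tight links.

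Let $q(\rho)$ be the expectation of $g$ when the $X_\ell$ are independent with mean $\rho$. It is a polynomial of degree at most $2m^4T$, bounded by 2 on $[0,1]$, with $q(0)=0$. By (F3),
$$|q(2^{-m})|\le16m^8T^22^{-m}\le1/4.$$
Averaging over everything we fixed gives property 2. ∎

### 3.2 Amplification

Put $N=2^{m^4}$ and $D=10m^4$. Learning $z$ makes all the bits of a bank easy to read, so we spread every bit over many banks.

**Lemma 3.3.** *Let a network with $k$ layers and width $W$ compute $f$, where $M$ divides $W$ and $kW\le N^2$. There is a network with $3D^2k$ layers and width $4SW$ whose function $f'$ has the following property. If a polynomial of degree $\Delta\le W/(2M)$ approximates $f'$ with error $\alpha\le1/2$, then a polynomial of degree at most $\Delta/T$ approximates $f$ with error $\alpha+1/N$.*

*Proof.* Let $G=W/M$. Take $D$ partitions of $[W]$, each into $G$ blocks of size $M$. A collection of blocks *covers* an element if it includes all $D$ blocks containing that element. We choose the partitions so that any $q\le G/2$ blocks cover at most $q$ elements.

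Independent random partitions have this property. A given collection of $q$ blocks covers $q$ given elements with probability at most $(q/G)^{Dq}\le2^{-Dq}$, and
$$\sum_{q\ge1}(DG\cdot W\cdot2^{-D})^q<1.$$
We use the same partitions in every layer.

**The network.** First replace each vertex $v$ by a gadget testing that $D^2$ bits $x_{v,1},\dots,x_{v,D^2}$ have odd parity. At stage $s\in[D^2]$ the gadget has four vertices $(v,s,\pi,\beta)$, where $\pi,\beta\in\{0,1\}$. Such a vertex is on when $x_{v,s}=\beta$, and has edges to both vertices $(v,s+1,\pi\oplus\beta,\beta')$. We omit edges leaving first-stage vertices with $\pi=1$, and edges entering last-stage vertices with $\pi\oplus\beta=0$. An original edge $v\to v'$ becomes all edges from the last stage of $v$ to the first stage of $v'$.

Identify the stages with pairs $(j,l)\in[D]^2$. A *group* consists of an original layer, an index $j$, and a block of the $j$-th partition. For each group and each $l,\pi,\beta$, take the $M$ vertices $(v,(j,l),\pi,\beta)$ with $v$ in the block, and replace them by a bank. An edge between replaced vertices becomes all edges from the corresponding Out set to the corresponding In set. Each group thus has $4D$ banks, and there are $kDG\le N^3$ groups.

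**Encoding an input.** Given an input $y$ of $f$, choose uniformly random bits subject to
$$y_v=\bigoplus_{j=1}^D u_{v,j},\qquad u_{v,j}=\bigoplus_{l=1}^D x_{v,(j,l)}.$$
Set each bank independently according to $\mu_c$, where $c$ lists the states of the vertices it replaces. If all banks implement their vectors, the new network outputs $f(y)$. This fails with probability at most $4DN^32^{-m^5}\le N^{-2}$.

Conditioned on all $u_{v,j}$, the groups are independent. A group whose bits $u_{v,j}$ form the vector $u\in\{0,1\}^M$ has distribution
$$\lambda_u=\mathop{\mathbb E}_{x^1\oplus\dots\oplus x^D=u}\ \bigotimes_{l=1}^D\kappa_{x^l},\qquad\text{where }\kappa_x=\mu_x\otimes\mu_x\otimes\mu_{\bar x}\otimes\mu_{\bar x}.$$
For a unit vector $e$, Lemma 3.2 and (1) give $\|\kappa_x-\kappa_{x\oplus e}\|\le1$. Expanding the product verifies the identity
$$\lambda_u-\lambda_{u\oplus e}=2^{1-D}\mathop{\mathbb E}_{x^1\oplus\dots\oplus x^D=u}\ \bigotimes_{l=1}^D\bigl(\kappa_{x^l}-\kappa_{x^l\oplus e}\bigr).$$
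Changing one coordinate at a time, we get $\|\lambda_u-\lambda_0\|\le M2^{1-D}\le N^{-9}$.

By the Hahn–Banach theorem, some signed measure of $\ell_1$ norm at most $N^{-9}$ agrees with $\lambda_u-\lambda_0$ on all polynomials of degree less than $T$. Subtract it from $\lambda_u$, and call the result $\lambda'_u$. The integral of any such polynomial against $\lambda'_u$ is independent of $u$.

**Reducing the degree.** Let $P$ be a multilinear polynomial of degree $\Delta$ approximating $f'$ with error $\alpha$. Define
$$R(y)=\mathop{\mathbb E}_{u\mid y}\int P\;d\Bigl(\bigotimes_{\text{groups }g}\lambda'_{u_g}\Bigr),$$
where $u_g$ is the vector of group $g$. Replacing every $\lambda'$ by $\lambda$ changes the product measure by at most $(1+N^{-9})^{N^3}-1\le2N^{-6}$ in $\ell_1$. Since $|P|\le2$, the function $R$ is within $\alpha+4N^{-6}+N^{-2}\le\alpha+1/N$ of $f$.

Consider one monomial of $P$, and call a group *heavy* if the monomial has at least $T$ variables in it. There are at most $\Delta/T\le G/2$ heavy groups, and the integral of the monomial depends only on their vectors $u_g$.

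Any $D-1$ of the bits $u_{v,1},\dots,u_{v,D}$ are uniform regardless of $y_v$. So the expectation of this integral depends only on the bits $y_v$ of vertices covered by the heavy groups. Applying the property of the partitions in each layer, there are at most $\Delta/T$ such vertices. Hence $R$ has degree at most $\Delta/T$. ∎

*Proof of Lemma 3.1.* Start with one layer of width $N$, which computes OR, and apply Lemma 3.3 exactly $r=4m^3$ times. The result has $2^{O(m^3\log m)}=N^{o(1)}$ layers and width $N^{1+o(1)}$, so the size assumption holds throughout.

Suppose its function were approximated with error $1/3$ in degree at most $N/(2M)$. As $T^r=N$, OR would then be approximated by a constant with error $1/3+r/N<1/2$, which is impossible. By (F1), the query complexity is at least $N^{1-o(1)}$.

Add isolated vertices to round the width up to $p^d$, with $p$ a power of two. Append layers joined by matchings to round their number up to a power of two. The old function is a restriction of the new one, so $Q(f)\ge p^{d-o(1)}$ and $k=p^{o(1)}$. For large $m$ the claim follows from (F2). ∎

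## 4 Second Construction

In this section we simulate one copy of a network by two sequences. Fix a network with $k$ layers and width $p^2$. Name the vertices of each layer by pairs $u=(x,y)$ with $0\le x,y<p$, and write $|u|=x+y$ and $r(u)=px+y$. Let $\mathrm{val}$ denote either the LCIS length or the LCWIS length, as the argument is the same. Constants in $O(\cdot)$ may depend on the network.

**Lemma 4.1.** *Let $A_{t,x}$ and $B_{t,y}$, for $t\in[k]$ and $0\le x,y<p$, be sequences over $[\sigma]$ of length at most $L$. Suppose that always $\mathrm{val}(A_{t,x},B_{t,y})\le\tau$, where $\tau\ge p$, and turn on vertex $(x,y)$ of layer $t$ exactly when equality holds.*

*Given $\sigma$ and $\tau$, we can build $A$ from the $A_{t,x}$ alone and $B$ from the $B_{t,y}$ alone so that $\mathrm{val}(A,B)\le\tau'$, with equality exactly when the network outputs 1. The new lengths are at most $kpL+O(\tau)$. The new threshold and alphabet size depend only on $\sigma$ and $\tau$, and satisfy*
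$$\tau\le\tau'\le100k^2p\tau,\qquad \sigma'\le k\sigma+O(\tau).$$

*Proof.* A *run* is an increasing block of consecutive fresh integers that occurs once in $A$ and once in $B$. Put $Y=5p\tau$ and $H=5kY$. For every vertex $u$ of layer $t$, and every edge $e$ from $u$ to $v$, create the following runs.

| Run | Length |
|---|---|
| $\mathrm{open}(t,u)$ | $H+(\tau+1)\lvert u\rvert+r(u)$ |
| $\mathrm{close}(t,u)$ | $H-(\tau+1)\lvert u\rvert-r(u)$ |
| $\mathrm{tail}(e)$ | $H+r(u)$ |
| $\mathrm{head}(e)$ | $H-r(v)$ |

The term $r(u)$ is omitted from $\mathrm{open}(1,u)$ and $\mathrm{close}(k,u)$. All lengths are within $Y$ of $H$.

**Values.** We assign values in increasing order, going through $t=1,\dots,k$. For each layer we list:

1. for each vertex $v$ by decreasing $r(v)$, the heads of edges entering $v$ and then $\mathrm{open}(t,v)$;
2. a private copy of $[\sigma]$, used for all $A_{t,x}$ and $B_{t,y}$;
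3. for each vertex $u$ by decreasing $r(u)$, the run $\mathrm{close}(t,u)$ and then the tails of edges leaving $u$.

**Positions.** Both sequences have a section for each layer, in order. In $A$, section $t$ is the concatenation, over $x=0,\dots,p-1$, of
$$\mathrm{open}(t,(x,0))\cdots\mathrm{open}(t,(x,p-1))\quad A_{t,x}\quad\mathrm{close}(t,(x,0))\cdots\mathrm{close}(t,(x,p-1)).$$
In $B$ we exchange the roles of $x$ and $y$ and use $B_{t,y}$. Between sections $t$ and $t+1$ we write $\mathrm{tail}(e)\,\mathrm{head}(e)$ for every edge $e$ between these layers. The edges are listed in one order in $A$ and in the opposite order in $B$.

Set $\tau'=(4k-2)H+k\tau$. The size bounds are immediate. Given a path of on vertices, take all runs of its vertices and edges, together with $\tau$ letters from each corresponding pair $A_{t,x},B_{t,y}$. This is a solution of length $\tau'$.

Conversely, consider any solution. The opens of one layer appear in $A$ in decreasing order of value, so the solution meets at most one of them. The same holds for closes. Between two layers it meets the runs of at most one edge, because the edge orders are opposite. Thus it meets at most $4k-2$ runs.

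In each layer the solution visits at most $2p-1$ pairs $A_{t,x},B_{t,y}$. So if it meets fewer than $4k-2$ runs, its length is at most
$$(4k-3)(H+Y)+2kp\tau<(4k-2)H<\tau'.$$

Otherwise it meets some $\mathrm{open}(t,v_t)$ and $\mathrm{close}(t,u_t)$ for every $t$, and both runs of some edge $a_t\to b_{t+1}$ for every $t<k$. The order of values forces $r(u_t)\ge r(a_t)$ and $r(b_{t+1})\ge r(v_{t+1})$.

It also forces the letters from the $t$-th copy of $[\sigma]$ to come after the open and before the close. Hence $v_t\le u_t$ coordinatewise, and these letters come from at most $\delta_t+1$ pairs, where $\delta_t=|u_t|-|v_t|$. They contribute at most $(\delta_t+1)\tau$. Adding the lengths of the runs, the solution has length at most
$$\tau'-\sum_{t\le k}\delta_t-\sum_{t<k}\bigl(r(u_t)-r(a_t)\bigr)-\sum_{t<k}\bigl(r(b_{t+1})-r(v_{t+1})\bigr)\le\tau'.$$
Equality requires $v_t=u_t$, $a_t=u_t$, $b_{t+1}=v_{t+1}$, and $\tau$ letters from each chosen pair. Then $v_1,\dots,v_k$ is a path of on vertices. ∎

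The number of edges affects only the additive term in the length, and does not affect $\tau'$. This is why the construction can be iterated.

## 5 Combining Constructions

In this section we prove part 1 of Theorem 1.1. We first record a calculation shared by all three parts.

**Lemma 5.1.** *Fix $d\ge2$ and a problem $\Pi$. Suppose that for every $\varepsilon>0$ some $f$ from Lemma 3.1 has the following property: evaluating $f^{\circ h}$ on the truth table of $\varphi$ reduces to one instance of $\Pi$ in time $p^{(1+4\varepsilon)h}|\varphi|^{O(1)}$. Then, under the Hypothesis, $\Pi$ has no $O(n^{d-\delta})$ time quantum algorithm for any $\delta>0$.*

*Proof.* We may assume $\delta\le1$. Such an algorithm would evaluate $f^{\circ h}$ in time $p^{(1+4\varepsilon)(d-\delta)h}|\varphi|^{O(1)}$. For small $\varepsilon$ we have $(1+4\varepsilon)(d-\delta)<d-\varepsilon$. By Lemma 3.1 this contradicts the Hypothesis. ∎

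Take $d=2$ and $p^\varepsilon\ge100$. An input of $f^{\circ h}$ has an address $(t_1,x_1,y_1,\dots,t_h,x_h,y_h)$. Apply Lemma 2.1 to $\varphi$, with the $t_i$ and $x_i$ in the first part and the $y_i$ in the second. Append $p$ common increasing letters, so that $\tau\ge p$.

Now apply Lemma 4.1 from the leaves to the root. At depth $j$ we keep one sequence for every $(t_1,x_1,\dots,t_j,x_j)$ and one for every $(t_1,y_1,\dots,t_j,y_j)$. By induction, two such sequences with the same $t_i$ attain the current threshold exactly when the corresponding subtree evaluates to 1.

In one step the number of sequences falls by a factor of $kp$, and the threshold grows by a factor of at most $100k^2p\le p^{1+3\varepsilon}$. So the total length at every depth is at most $p^{(1+3\varepsilon)h}|\varphi|^{O(1)}$. At the root we have a single pair of sequences, and Lemma 5.1 gives the bound for both LCIS and LCWIS.

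## 6 Directed Grids

In this section we draw $f^{\circ h}$ in the $d$-dimensional grid and prove Theorem 1.2. We include $d=2$, where the drawing has crossings, for use in Section 8.

Take a network from Lemma 3.1 with $p^\varepsilon\ge8$, and name the vertices of each layer by $\{0,\dots,p-1\}^d$. Add a source in layer 0 and a sink in layer $k+1$, both named by the zero vector and joined to the whole adjacent layer. Number the edges $1,\dots,E$. Let $L_0>2E$ be a power of two, and put $L_j=L_0(8kp)^j$.

Write $\mathbf 1=(1,\dots,1)$. The *standard path* between two points raises coordinates $1,\dots,d$ in turn. We define a drawing of level $j$ inside $[0,L_j]^d$. Level 0 is the standard path from the origin to $L_0\mathbf 1$, whose first edge is present exactly when the input bit is 1.

For level $j+1$, write $L=L_j$. A vertex $u$ of layer $t$ receives the cube $o_u+[0,L]^d$, where $o_u=2L(u+tp\mathbf 1)$. This cube holds the level-$j$ drawing of the corresponding subtree. The source and sink cubes instead hold standard paths between their lowest and highest corners. One more standard path continues from the sink cube to $L_{j+1}\mathbf 1$.

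Edge number $e$, from $u$ to $v$, becomes a *wire* made of three standard paths, called its *legs*:
$$o_u+L\mathbf 1\ \longrightarrow\ o_u+(L+e)\mathbf 1\ \longrightarrow\ o_v-e\mathbf 1\ \longrightarrow\ o_v.$$
The wire is monotone because $o_v\ge o_u+2L\mathbf 1$.

Two consecutive edges form a *legal pair* if they lie on a common wire or standard path of the drawing, or meet at the lowest or highest corner of a cube. A path is *legal* if all its consecutive pairs are.

**Lemma 6.1.** *The drawing of level $h$ has a legal path from the origin to $L_h\mathbf 1$ exactly when $f^{\circ h}$ evaluates to 1. For $d\ge3$ the same holds for arbitrary paths.*

*Proof.* Consider one step of the construction, and read coordinates modulo $2L$. The sets $R_e=\{L+e,2L-e\}$ are pairwise disjoint and avoid $[0,L]$. Every internal vertex of a wire has a residue outside $[0,L]$, so wires meet cubes only at their ends.

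On each axis-parallel segment of wire $e$, the $d-1$ fixed coordinates have residues in $R_e\cup\{0,L\}$. On the middle leg these residues are all in $R_e$. Therefore a middle leg shares no edge with another wire. If $d\ge3$ it shares no vertex either: its vertices have at least two residues in $R_e$, whereas a vertex of another wire has at most one.

First legs lie in the boxes $o_u+[L,L+E]^d$, and last legs in the boxes $o_v+[-E,0]^d$. These boxes are pairwise disjoint.

Now follow a path that leaves the cube of $u$, assuming it is legal if $d=2$. It stays on first legs of wires from $u$ until it enters the middle leg of some wire from $u$ to $v$. It follows that leg to its end, and then stays on last legs into $v$. So it moves between cubes only along edges of the network. Conversely, every wire can be followed legally. The lemma follows by induction on the level. ∎

*Proof of Theorem 1.2.* Take the largest $h$ with $L_h\le n$, and extend the drawing by a fixed path to $n\mathbf 1$. Each grid edge is either fixed or a single input bit of $f^{\circ h}$. Since $8kp\le p^{1+2\varepsilon}$, the number of queries is
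$$\Omega(p^{(d-\varepsilon)h})=\Omega\bigl(n^{(d-\varepsilon)/(1+2\varepsilon)}\bigr).$$
It remains to choose $\varepsilon$ small enough. ∎

The string reductions need a short description of the drawing.

**Lemma 6.2.** *Suppose the input is the truth table of $\varphi$. Presence of an edge and legality of a pair are decided, from binary coordinates, by formulas constructible in time $2^{o(h)}|\varphi|^{O(1)}$. This remains true after any fixed logspace preprocessing of $O(h)$ input bits.*

*Proof.* All $L_j$ are powers of two, and a cube of level $j$ starts at a multiple of $2L_j$. So coordinates within that cube are suffixes of the given binary coordinates.

We can therefore descend through the levels while storing only $j$. At each level we compare these suffixes with a constant number of values $\alpha L_{j-1}+\beta$, where $\alpha$ and $\beta$ are constants. In $O(\log h)$ space this decides legality, and decides whether an edge is absent, present or variable. It also gives any bit of a variable's address.

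A computation in $O(\log h)$ space has a formula of size $2^{O(\log^2h)}$, obtained by the usual recursion on the middle configuration. Finally, substitute the formulas for the address bits into $\varphi$. ∎

## 7 Longest Common Subsequence of Many Strings

In this section we prove part 2 of Theorem 1.1. Fix $d\ge3$ and write $L=L_h$.

Let $\Omega$ contain $2y$ for every grid vertex $y$, and $y+y'$ for every present edge $y\to y'$. The drawing connects its corners exactly when $\Omega$ contains a path of increasing unit steps from $0$ to $2L\mathbf 1$. Let $|y|$ be the sum of the coordinates of $y$, and put
$$R=d+2,\qquad\Psi(y)=2y+|y|\mathbf 1,\qquad\text{so that }|\Psi(y)|=R|y|.$$
By Lemma 6.2, membership of $(i_1,\dots,i_d)$ in $\Psi(\Omega)$ has a formula of size $2^{o(h)}|\varphi|^{O(1)}$. Let $X_c(i_c)$ and $\tau$ be its gadgets and threshold from Lemma 2.1.

For every $\rho\in\mathbb Z_R^d$ with coordinate sum zero, take a separate copy of the gadget alphabet. String $c$ has blocks $i=0,\dots,2RL$. Block $i$ consists of one copy of $X_c(i)$, in alphabet $\rho$, for each such $\rho$ with $\rho_c\equiv i\pmod R$.

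Each letter of a common subsequence determines a tuple of block indices. The residues of this tuple equal the letter's $\rho$, so its sum is divisible by $R$. Each tuple contributes at most $\tau$ letters, and can contribute $\tau$ only if it lies in $\Psi(\Omega)$. The tuples used form a chain, so there are at most $2dL+1$ of them. The LCS therefore has length at most $(2dL+1)\tau$.

If equality holds, the tuples are $\Psi(y_0)\le\dots\le\Psi(y_{2dL})$, where $y_s\in\Omega$ and $|y_s|=s$. Then $2(y_{s+1}-y_s)+\mathbf 1\ge0$, which by integrality gives $y_{s+1}\ge y_s$. So the $y_s$ form a path in $\Omega$.

Conversely, the images under $\Psi$ of the points of such a path increase strictly in every coordinate. They give a common subsequence of length $(2dL+1)\tau$.

The reduction takes time $L\cdot2^{o(h)}|\varphi|^{O(1)}$, so Lemma 5.1 applies.

## 8 Alignment with Affine Gaps

In this section we prove part 3 of Theorem 1.1. We use the drawing for $d=2$, and let the cost of opening a gap enforce legality. The cost of an alignment is the total length of the strings minus its *score*, defined as twice the number of matches minus the number of gaps. Write $L=L_h$ and $\Lambda=3(2L-1)$.

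### 8.1 Marked points

For a grid edge $g$ from $(y_1,y_2)$ to $(y_1',y_2')$, put
$$t(g)=y_1+y_2,\qquad x(g)=y_1+y_1'-t(g)-1.$$
These two numbers determine $g$. From one edge of a path to the next, $t$ increases by 1 and $x$ changes by $-1$, $0$ or $1$. The first and last edges of the drawing have $x=0$.

The point with *level* $\ell$ and *offset* $o$ is $(i,j)=(11\ell+o,\,11\ell-o)$. Put $a_1=4$, $a_{-1}=-4$ and $a_0=-5$. We mark the following points.

- For each present edge with parameters $(t,x)$, the point at level $3t$ and offset $18x$.
- For each legal pair of present edges with parameters $(t,x)$ and $(t+1,x+s)$, two *partner* points. One has level $3t+1$ and offset $18x+a_s$. The other has level $3t+2$ and offset $18(x+s)-a_s$.

**Lemma 8.1.** *Let two marked points at consecutive levels be ordered coordinatewise. If they are partners, their coordinates differ by 1 and 21, in some order. Otherwise both coordinates differ by at least 2. If one of the levels is divisible by 3, the offset there is the multiple of 18 nearest to the other offset.*

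*Proof.* If the offsets differ by $\Delta$, the coordinates differ by $11\pm\Delta$, so $|\Delta|\le11$. At levels not divisible by 3, each marked offset is within 5 of one multiple of 18 and at least 13 from all the others. This settles the case in which one level is divisible by 3.

Otherwise, the first offset is $4$, $-4$ or $-5$ modulo 18, and the second is $-4$, $4$ or $5$. No combination gives $|\Delta|=11$. Up to a shift by a multiple of 18, those with $|\Delta|=10$ are $4\to14$, $-4\to-14$ and $-5\to5$. These are exactly the partners. ∎

### 8.2 The strings

By Lemma 6.2, being marked has a formula of size $2^{o(h)}|\varphi|^{O(1)}$. Take its gadgets $X_1(i)$ and $X_2(j)$. Add a fresh common first letter and a fresh common last letter, and let $\tau$ be the resulting threshold.

Expand every gadget letter into four distinct new letters. Between consecutive expansions insert a separator, using different separators in the two strings. This gives blocks $A_i$ and $B_j$ for $0\le i,j\le11\Lambda$.

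Take 22 copies of the alphabet. Write $A_i$ in copy $i\bmod22$ and $B_j$ in copy $-j\bmod22$, and concatenate the blocks in order. Then $A_i$ and $B_j$ share letters only if $i+j=22\ell$ for some level $0\le\ell\le\Lambda$. An alignment uses at most one pair of blocks at each level.

The *inner score* of a used pair is twice the number of its matches, minus the number of gaps between them. Suppose these matches touch $q$ gadget letters. Those letters form a common subsequence of the gadgets, and the separators force $2(q-1)$ gaps. So the inner score is at most $8q-2(q-1)=6q+2$.

A marked pair can attain $6\tau+2$ while matching the first and last letters of both blocks. An unmarked pair has inner score at most $6\tau-4$.

**Lemma 8.2.** *Every alignment has score at most $\Theta=(\Lambda+1)(6\tau+2)-5\Lambda/3$. This score is attained exactly when the drawing has a legal path between its corners.*

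*Proof.* Call a level *good* if the alignment uses a marked pair there, and *bad* otherwise. A bad level contributes an inner score of at most $6\tau-4$.

Skipping a block creates a gap. So by Lemma 8.1, there is at least one gap between the pairs at adjacent good levels if they are partners, and there are at least two otherwise. The three steps from level $3t$ to level $3t+3$ thus need at least 2, 1 and 2 gaps, whenever their ends are good.

Compared with $\Theta$, each bad level loses at least 6 in inner score and saves at most 4 gaps on its two adjacent steps. Hence the score is at most $\Theta$. Equality requires that all levels are good and that the points at levels $3t+1$ and $3t+2$ are always partners. By Lemma 8.1, the points at levels $0,3,\dots,\Lambda$ then describe a legal path.

Conversely, a legal path gives marked points from $(0,0)$ to $(11\Lambda,11\Lambda)$ that increase strictly in both coordinates. Align each of these pairs optimally. There are no gaps at the ends of the strings, and the steps create exactly 2, 1 and 2 gaps in turn. The score is $\Theta$. ∎

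The reduction takes time $L\cdot2^{o(h)}|\varphi|^{O(1)}$. Lemma 5.1 now completes the proof of Theorem 1.1.

## 9 Conclusions

Under the Hypothesis, the exponent 2 for LCIS, LCWIS and alignment with affine gaps is optimal even for quantum algorithms. Each of our reductions needs two paths to cross without interacting. The order of values, a third dimension and the cost of opening a gap each provide such a crossing.

The graphs underlying ordinary LCS and edit distance of two strings are planar, so our argument does not improve the $n^{1.5}$ bound for them. We also leave open whether parts 2 and 3 of Theorem 1.1 hold over constant alphabets, and whether part 3 holds when substitutions are cheap.
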